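\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\spnewtheorem{myclaim}{Claim}{\bfseries}{\itshape}

\begin{document}

\title{Approximating Bend-Optimal Extensions\\ of Partial Orthogonal Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how well the number of bends can be approximated when a planar
orthogonal drawing $\Gamma_H$ of a subgraph $H$ is extended to an $n$-vertex
graph $G$. If $H$ is connected and the embedding of $G$ is fixed, we compute in
polynomial time an extension that exceeds the optimum by $O(1)$ bends per
missing edge.

Without connectivity, it is NP-hard to distinguish instances that extend
without bends from instances that need $n^{1/2-\eps}$ bends per edge on
average, or $n^{1/4-\eps}$ if the embedding is fixed. For planar polyline
drawings with fixed vertex locations, the same construction shows that it is
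NP-hard to approximate the number of segments within $n^{1/2-\eps}$ and the
total edge length within $n^{1/4-\eps}$. Finally, it is NP-complete to decide
whether a given orthogonal representation has a drawing that extends
$\Gamma_H$, even if $\Gamma_H$ is a rectangle. This answers a question of
Angelini, Rutter, and Sandhya.
\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing}, each vertex is a point and each edge is a
chain of axis-parallel segments. Such drawings are a standard way to present
circuits and diagrams, and their quality is judged first of all by the number
of \emph{bends}. All drawings in this paper are planar.

When nothing is drawn in advance, bends are well understood. Their number can
be minimized efficiently for a fixed embedding~\cite{tamassia}. For a variable
embedding the problem is NP-hard~\cite{gt}, but little is at stake, since a
constant number of bends per edge always suffices~\cite{bk}.

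In the \emph{extension problem}, a drawing $\Gamma_H$ of a subgraph
$H\subseteq G$ is prescribed and has to be completed to a drawing of $G$. The
problem takes linear time for topological drawings~\cite{pep}. It is NP-hard
for straight-line drawings~\cite{pat-ext}, even if $H$ is
biconnected~\cite{andreola}. Angelini, Rutter, and Sandhya~\cite{ars} initiated
its study for orthogonal drawings. They gave a linear-time existence test,
proved that $O(|V(H)|)$ bends per edge suffice, in analogy with the polyline
case~\cite{cfglms}, and showed that minimizing the bends is NP-hard even for a
fixed embedding. Bhore et al.~\cite{bhore} proved that, for connected $H$, bend
minimization is fixed-parameter tractable in the size of the missing part.

These results leave a wide gap. The known construction may spend a linear
number of bends on every edge, whereas the known reductions only make it hard
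to save a constant number of bends per edge. They do not exclude an algorithm
that always comes within one bend per edge of the optimum.

The same gap is present in the older problem of drawing a planar graph with all
vertices at fixed locations. Pach and Wenger~\cite{pw} showed that $O(n)$ bends
per edge suffice and are sometimes needed; see also~\cite{schaefer}. Minimizing
the bends or the total length is NP-hard~\cite{bf}. Goaoc et al.~\cite{goaoc}
proved $n^{1-\eps}$-inapproximability for the number of bends among drawings
with at most one bend per edge; this gap, too, is at most one bend per edge.
For the length, Chan et al.~\cite{chkl} gave an $O(n)$-approximation, and an
$O(\sqrt n\log n)$-approximation for paths and matchings. To our knowledge, not
even a constant factor had been ruled out for the length or for the number of
segments. On the positive side, Gupta and Wenger~\cite{gw} gave a
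constant-factor approximation for the number of segments of disjoint paths
between boundary points of a simple polygon.

In this paper we show that the connectivity of $H$ separates an additive
constant per edge from a polynomial factor.

\paragraph{Contribution and Outline.}
Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:approx} we
treat connected $H$ and a fixed embedding. We show that, up to $O(1)$ bends per
missing edge, the optimum is a sum of minimum cuts, and we construct a drawing
that attains this bound. Our main result is in Section~\ref{sec:hard}. For
disconnected $H$, it is NP-hard to distinguish instances that need no bends
from instances that need $n^{3/2-\eps}$ bends, or $n^{5/4-\eps}$ bends for a
fixed embedding. We also obtain polynomial lower bounds on the approximation
ratio for both fixed-location problems above. In Section~\ref{sec:shape} we
settle the second open question of~\cite{ars}, on realizing a prescribed
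orthogonal representation, and deduce that the additive error of our algorithm
cannot be removed unless $\mathrm P=\mathrm{NP}$. Statements marked [$\star$]
are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} $(G,H,\Gamma_H)$ consists of a simple planar graph $G$ of
maximum degree at most~4, a subgraph $H$, and an orthogonal drawing $\Gamma_H$
of $H$. An \emph{extension} is an orthogonal drawing of $G$ that agrees with
$\Gamma_H$ on $H$. As in~\cite{ars}, we speak of \emph{$H$-vertices} and
\emph{$H$-edges}, and call the remaining ones \emph{$G$-vertices} and
\emph{$G$-edges}. We write $n=|V(G)|$ and let $m$ be the number of $G$-edges.
We subdivide the $H$-edges at their bends, so only $G$-edges have bends.

Embeddings are taken on the sphere; no outer face is prescribed. Each vertex
has four \emph{ports}, one per direction. An embedding $\mathcal E_G$ is
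\emph{feasible} if it extends the embedding of $\Gamma_H$ and no angle of
$\Gamma_H$ receives more $G$-edges than it has free ports. These are exactly
the embeddings of extensions~\cite[Theorem~1]{ars}.

A \emph{stretching} is a map $(x,y)\mapsto(\phi(x),\psi(y))$ with increasing
homeomorphisms $\phi$ and $\psi$. It preserves orthogonal drawings and their
bends.

We use the following form of \emph{visibility representations}~\cite{rt,tt}.
Given a biconnected loopless plane multigraph with an edge $st$ on the outer
face, one can compute in polynomial time an embedding-preserving drawing in
which the vertices are disjoint horizontal bars, with $s$ lowest and $t$
highest, and each edge is a vertical segment that meets only the bars of its
endpoints.

Our main reduction starts from the problem \textsc{NoRainbow}. The input is a
set $X$ with three special elements $u_1,u_2,u_3$ and a family $Y$ of
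three-element subsets of $X$, called \emph{triples}. The question is whether
there is a \emph{valid coloring}, that is, a map $\chi\colon X\to\{1,2,3\}$
with $\chi(u_i)=i$ under which no triple has three colors. We assume that every
element lies in a triple.

\begin{lemma}[$\star$]\label{lem:rainbow}
\textsc{NoRainbow} is NP-complete.
\end{lemma}

\section{Approximation for Connected Partial Drawings}
\label{sec:approx}

In this section we assume that $G$ and $H$ are connected and that a feasible
embedding $\mathcal E_G$ is given. Let $\opt$ be the minimum number of bends of
an extension with embedding $\mathcal E_G$.

\begin{theorem}\label{thm:approx}
If $G$ and $H$ are connected, an extension with embedding $\mathcal E_G$ and at
most $\opt+O(m)$ bends can be computed in polynomial time. The constant in
$O(m)$ is absolute.
\end{theorem}

We first turn the faces of $\Gamma_H$ into simple polygons. Let $\delta$ be a
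quarter of the smallest positive difference between two $x$-coordinates or two
$y$-coordinates of $H$-vertices ($\delta=1$ if there is none). Let $U$ be the
set of points at $L_\infty$-distance at most $\delta$ from $\Gamma_H$. Assign
free ports to the $G$-edges in accordance with $\mathcal E_G$, and draw a stub
of length $\delta$ at each assigned port. The stubs end on the boundary of $U$
in points that we call \emph{terminals}.

Since $H$ is connected, each bounded component of the complement of $U$ is the
interior of a simple orthogonal polygon. We also turn the unbounded component
into such a polygon. To this end, we restrict it to a large rectangle, the
\emph{frame}, and remove the \emph{slab} of points above $U$ with
$x$-coordinate in $[a+\delta/3,\,a+2\delta/3]$, where $a$ is the $x$-coordinate
of a topmost $H$-vertex. For each resulting polygon $P$, the embedding
$\mathcal E_G$ determines a plane graph $G_P$ that has to be drawn in $P$. The
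terminals on $\partial P$ are degree-1 vertices of $G_P$.

Next we apply the histogram decomposition known from rectilinear link distance;
see~\cite{levcopoulos,deberg}. Choose a short piece of a side of $P$ without
terminals as the \emph{base}. The part of $P$ that is visible from the base in
the perpendicular direction is a \emph{histogram}. It is separated from the
rest of $P$ by chords perpendicular to the base, called \emph{windows}. Each
window cuts off a \emph{pocket}, which we decompose recursively with the window
as its base. The histograms form a rooted tree of linear size, and each window
is perpendicular to its parent window. No corner of $P$ shares a coordinate
with an $H$-vertex. We choose the ends of the first base with the same
property, so that no window ends at a terminal.

A point is \emph{behind} a window $w$ if it lies in the pocket of $w$ but not
on $w$. Let $\mu(w)$ be the minimum number of edges of $G_P$ whose removal
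separates the terminals behind $w$ from the other terminals. Let $\mu$ be the
sum of $\mu(w)$ over all windows of all polygons.

\begin{lemma}\label{lem:lower}
$\opt\ge\mu-O(m)$.
\end{lemma}

\begin{proof}
Consider an extension with embedding $\mathcal E_G$. A sufficiently thin
neighborhood of $\Gamma_H$ meets the $G$-edges only in stubs. Hence, after a
stretching that fixes the $H$-vertices, the drawing lies inside the frame, the
$G$-edges meet $U$ only in stubs, and no vertex or bend lies in the slab.

We now modify each $G$-edge with $O(1)$ additional bends, ignoring crossings
between $G$-edges. First, at an $H$-endpoint, we lead the edge along the
boundary of $U$ to the terminal that we selected for it. This terminal lies in
the same angle of $\Gamma_H$. Second, if the edge meets the slab, we replace
the part between the first and the last meeting by a detour outside the
bounding box of $U$. Now every edge of $G_P$ runs in the interior of $P$,
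except at terminals.

For an edge $e=uv$, let $k(e)$ be the number of windows with exactly one
endpoint of $e$ behind them. The edges with exactly one endpoint behind $w$
separate the terminals as required, so $\sum_e k(e)\ge\mu$. It suffices to show
that $e$ has at least $k(e)-2$ bends.

The windows that have $u$ but not $v$ behind them form a chain in the tree, and
so do those that have $v$ but not $u$ behind them. The two chains have disjoint
pockets, so we can split $e$ at a point that is behind none of these windows.
Consider the part containing $u$. For each window $w$ in the chain of $u$, some
segment of this part has one point behind $w$ and another point not behind $w$.
This segment is perpendicular to $w$. A segment that does this for two windows
of the chain does it for all windows between them, which is impossible because
consecutive windows are perpendicular. So the part has at least as many
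segments as the chain has windows. The same holds for $v$, and hence $e$ has at
least $k(e)-1$ segments.\qed
\end{proof}

All the minimum cuts can be realized at once. The proof uses the duality
between planar cuts and non-crossing shortest paths, as in~\cite{reif}.

\begin{lemma}\label{lem:topo}
In polynomial time one can find a topological drawing of $G_P$ in $P$, with the
given embedding and terminals, in which each window $w$ is crossed exactly
$\mu(w)$ times and no edge crosses a window twice.
\end{lemma}

\begin{proof}
Draw $G_P$ in a disk whose boundary is identified with $\partial P$. Consider
the curves that join the two ends of a window $w$ and avoid the vertices. Each
of them crosses at least $\mu(w)$ distinct edges. Conversely, after a minimum
cut is deleted, the two ends of $w$ lie on a common face, so some curve crosses
only edges of the cut, each at most once. Thus a shortest dual path gives a
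curve with exactly $\mu(w)$ crossings, and any such curve crosses no edge
twice.

We insert one such curve $\gamma_w$ per window, one after another. The ends of
different windows do not alternate on $\partial P$, so the ends of $w$ lie on a
common region of the disk cut along the earlier curves. An excursion from this
region leaves and returns through the same earlier curve. That curve is
shortest, so we can run alongside it instead without increasing the number of
crossings. Hence $\gamma_w$ can be found inside the region, and the curves are
internally disjoint. A homeomorphism from the disk to $P$ that respects the
boundary and maps each $\gamma_w$ to $w$ yields the drawing.\qed
\end{proof}

\begin{lemma}\label{lem:hist}
Let $J$ be a plane graph of maximum degree at most~4 in a histogram with base
$b$. Suppose that $J$ meets the boundary only in degree-1 vertices, none of
them at a corner. In polynomial time, $J$ can be redrawn orthogonally in the
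histogram, with the same embedding and $O(1)$ bends per edge, such that
\begin{enumerate}
\item the vertices on $b$ stay in the interior of $b$, and all other boundary
  vertices keep their positions;
\item the edges meet the boundary perpendicularly; and
\item each edge from $b$ to a side perpendicular to $b$ has exactly one bend.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be horizontal and at the bottom. From each boundary vertex not on $b$
we draw a \emph{lead} to the top of a thin strip along $b$. From a horizontal
side, the lead goes straight down. From a vertical side, it goes horizontally
for a tiny distance, which increases with the height of the vertex, and then
down. The leads are disjoint and reach the strip in boundary order.

It remains to draw $J$ in the strip. Contract the bottom side of the strip to a
vertex $s$ and the top side to a vertex $t$, and regard the left and right
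sides as two edges $st$. Subdivide the loops, and add dummy edges in inner
faces until the graph is biconnected. Take a visibility representation and
erase the dummy edges. Each bar other than $s$ and $t$ now has at most four
edges, so inside a thin box around it we can replace it by a point, adding
$O(1)$ bends to each of these edges. Finally, stretch the drawing onto the
strip so that the edges at $t$ meet their leads. The edges of $J$ between $s$
and $t$ are vertical in the strip, which gives the third property.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:approx}]
In each polygon, take the drawing of Lemma~\ref{lem:topo} and cut its edges at
the windows. Apply Lemma~\ref{lem:hist} to the histograms, children before
parents. Each child fixes the crossing points on its base, and the parent keeps
them. The pieces of an edge join without bends.

An edge crosses no window twice, so it follows a simple path in the tree of
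histograms. Apart from its first piece, its last piece, and the piece closest
to the root, each piece joins the base of a histogram to one of its windows and
has one bend. An edge that crosses $k$ windows therefore has $k+O(1)$ bends.
The total is $\mu+O(m)$, which is at most $\opt+O(m)$ by
Lemma~\ref{lem:lower}.\qed
\end{proof}

\section{Hardness of Approximation}
\label{sec:hard}

In this section we show that nothing like Theorem~\ref{thm:approx} holds when
$H$ is disconnected. Throughout, $\eps>0$ is an arbitrarily small constant.

\begin{theorem}\label{thm:hard}
Given an instance $(G,H,\Gamma_H)$, it is NP-hard to distinguish between the
following cases:
\begin{enumerate}
\item[(i)] some extension has at most $n^{1+\eps}$ bends;
\item[(ii)] every extension has at least $n^{3/2-\eps}$ bends.
\end{enumerate}
This holds even if $V(H)=V(G)$ and $\Gamma_H$ consists of two rectangles and
isolated points. With $n^{5/4-\eps}$ in place of $n^{3/2-\eps}$, it holds even
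if, in addition, $G$ has exactly one feasible embedding.
\end{theorem}

The idea is as follows. Six walls run between two poles, alternately
\emph{borders} and \emph{guards}. The three borders cut the plane into three
regions, which are the colors. Each face between two guards meets only two
colors. Each element of $X$ is a path, called a \emph{thread}, that cannot
cross a border. Each triple is a group of points that no guard can separate,
and so it has at most two colors.

For a valid coloring to be drawable, borders must be able to separate triples,
and threads must be able to pass through guards. We obtain this asymmetry from
costs. Each wall consists of many parallel copies, and the guards have many
gaps. The guards are too numerous to weave through a triple. The borders can
afford this, but cannot afford to weave through all gaps of the guards. The
threads are few enough to afford both. A similar pattern, in which only edges
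close to each other in a sequence must not cross, underlies the hardness of
streamed planarity~\cite{streamed}. Our lower bound counts intersections with
segments between consecutive points, as do Pach and Wenger~\cite{pw}.

\begin{proof}
Let $(X,Y)$ be an instance of \textsc{NoRainbow}, let $p=|X|+|Y|$, and let
$g=p^a$ for a large integer constant $a=a(\eps)$. Colors are taken modulo~3.
The construction has a \emph{closed} variant, for the first statement, and an
\emph{open} variant, for the second. Their parameters are as follows.
\[
\begin{array}{l|cc}
 & \ \text{closed}\ & \ \text{open}\ \\ \hline
T\ \text{(guards per color)} & g^2 & g^4\\
M\ \text{(borders per color)} & g & g^3\\
K\ \text{(threads per element)} & 1 & g^2\\
N\ \text{(clusters per triple block)} & g & g\\
R\ \text{(clusters per guard block)}\ & g^2 & g^2
\end{array}
\]

\paragraph{The construction.}
Each color has $T$ guards and $M$ borders, and each element has $K$ threads.
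The members of each of these families are numbered, and we call them all
\emph{strands}. A strand is a left-to-right sequence of $H$-vertices.
Consecutive vertices of a strand are joined by a $G$-edge, except at the
\emph{gaps} specified below.

The $H$-edges form two rectangles, the \emph{left pole} and the \emph{right
pole}. The right side of the left pole carries, from bottom to top and for
$i=1,2,3$ in turn, the first vertices of the borders of color $i$, of the
guards of color $i$, and of the threads of $u_i$. Each family appears in
increasing order. The left side of the right pole carries the last vertices of
the borders and guards, in the same order.

All other strand vertices lie on the $x$-axis between the poles. They are
divided into consecutive \emph{blocks}, and each block is divided into
consecutive \emph{clusters}. The \emph{link} of a cluster is the segment from
its first to its last vertex. Links are not part of the instance and serve only
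for the analysis. There are three kinds of blocks.

The \emph{triple block} of $y\in Y$ has $N$ clusters. Each cluster consists of
three consecutive groups, one for each $u\in y$. If $K=1$, the group of $u$ is
a single vertex of the thread of $u$. If $K=N^2$, the group of $u$ in the
$c$-th cluster has one vertex of the $k$-th thread of $u$ for each $k$ with
$\lceil k/N\rceil=c$.

A \emph{guard block} of color $i$ has $R$ clusters. Split the guards of color
$i$ into $R$ batches of $T/R$ consecutive guards. The cluster of a batch lists
one vertex of each of its guards, and then a second vertex of each. Every guard
has a gap between its two vertices. In an \emph{up-block}, the batches and both
lists in each cluster are in decreasing order. In a \emph{down-block}, they are
in increasing order.

A \emph{border block} of color $i$ has one cluster for each border of color
$i$, in increasing order. The cluster consists of two vertices of this border,
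with a gap between them.

For each triple in turn, we place one up-block of each color, then its triple
block, and then one down-block of each color. In the open variant we finish
with one border block of each color. In the closed variant there are no border
blocks, so each border is a single edge between the poles.

This completes the construction. It has $O(p)$ blocks, and $T\le n=O(pT)$. In
the open variant, the $G$-edges form disjoint paths in the outer face of
$\Gamma_H$, each attached to a pole at most once. Hence there is exactly one
feasible embedding.

\begin{myclaim}\label{cl:yes}
One can compute in polynomial time numbers $\beta(e)$ with sum $O(p^2T)$ such
that, if $(X,Y)$ has a valid coloring, some extension has at most $\beta(e)$
bends on each $G$-edge $e$.
\end{myclaim}

\noindent\emph{Proof of the claim.}
Let $\chi$ be valid. We define a list of \emph{levels}. From bottom to top, and
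for $i=1,2,3$ in turn, it contains
\begin{itemize}
\item one level for each border of color $i$;
\item a \emph{low} level for each guard of color $i$;
\item one level for each thread of each $u$ with $\chi(u)=i$, element by
  element;
\item a \emph{high} level for each guard of color $i$.
\end{itemize}
Each family appears in increasing order. Borders and threads keep their level
throughout.

For each triple $y$, fix $i(y)$ with $\chi(y)\subseteq\{i(y),i(y)+1\}$. The
edges of the guards of color $i(y)+1$ that pass over the block of $y$ get their
high level. All guard edges not made high in this way get their low level. Each
vertex on the axis gets the level of its strand at that vertex. In the block of
a triple with $i(y)=3$, we use the cyclically shifted list that starts with the
levels of color~3. Everywhere else we use the original list. In either case,
\begin{equation}\label{eq:free}
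\begin{gathered}
\text{no guard edge passing over a triple block has its level}\\
\text{between the levels of two vertices of that block.}
\end{gathered}
\end{equation}

Number the levels of the current list $1,\dots,\Lambda$. Let $v$ be a vertex on
the axis with level $\lambda$, and let $e$ be an edge with level $\lambda'$
whose horizontal range contains $v$. The \emph{height} of $e$ at $v$ is
\[
h(e,v)=\begin{cases}
\lambda' & \text{if }\lambda'>\lambda,\\
0 & \text{if }\lambda'=\lambda,\\
\lambda'-\Lambda-1 & \text{if }\lambda'<\lambda.
\end{cases}
\]
The middle case occurs only if $e$ is incident to $v$. On the poles, the
heights are given by the positions of the vertices. Everywhere, heights
increase with the level.

We draw the edges from left to right. Between two consecutive vertices, we
bring the edges to their new heights one at a time, each with one vertical
segment. We first move the edges that go down, from bottom to top, and then the
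edges that go up, from top to bottom. Since the old and the new heights are in
the same order, no crossing arises. Where the list changes, we first shift the
order of the edges cyclically. For this, we repeatedly lead the topmost edge
around the left of everything drawn so far, including the left pole, and let it
return below the bottommost edge. Each edge does this at most once per change
of the list.

An edge thus gets $O(1)$ bends at each block boundary. Inside a block, its
height changes between two consecutive vertices only if its level lies weakly
between theirs. We count these changes.

In a triple block, no guard changes its height, by~\eqref{eq:free}. A border
changes its height only between groups, hence $O(N)$ times. A thread does so
$O(K+N)$ times, since this bounds the size of the block.

In a guard block of color $i$, only guards and threads of color $i$ are
affected. A thread changes its height at most twice per cluster. In an
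up-block, a guard edge that ends at $v$ passes below all earlier vertices of
the block, and a guard edge that starts at $v$ passes above all later ones. In
a down-block, above and below are exchanged. So each guard edge changes its
height $O(1)$ times. In the same way, a border block causes $O(1)$ changes for
each of its own borders and none for other strands.

Consequently, we may take the following bounds, none of which depends on
$\chi$. Each of the $O(pT)$ guard edges meets $O(1)$ blocks and has $O(1)$
bends. Each of the $O(M)$ border edges has $O(pN)$ bends. Each of the $O(pN)$
thread edges between consecutive clusters of a triple block has $O(1)$ bends.
Each of the $O(pK)$ other thread edges has $O(p(K+N+R))$ bends. In both
variants $MN=T$ and $K(K+N+R)=O(T)$, so the sum is $O(p^2T)$.
\hfill$\triangleleft$

\medskip
We prove the converse for drawings with arbitrary slopes. Let $G^+$ arise from
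$G$ by adding a vertex $s$ inside the left pole and a vertex $t$ inside the
right pole, each joined by a \emph{spoke} to every strand vertex on its pole.
We count a spoke as an edge of its strand.

\begin{myclaim}\label{cl:no}
Suppose that $(X,Y)$ has no valid coloring. Then every polyline drawing of
$G^+$ with all vertices at their given positions has at least $g^3/2$ segments
in the closed variant, and at least $g^5/2$ segments in the open variant.
\end{myclaim}

\noindent\emph{Proof of the claim.}
Fix such a drawing; the edges of the poles may be drawn arbitrarily. Choose,
independently and uniformly at random, one guard and one border of each color,
and an index $k\in\{1,\dots,K\}$. If $K=N^2$, let $c=\lceil k/N\rceil$. If
$K=1$, choose $c\in\{1,\dots,N\}$ uniformly and independently. The \emph{links
of a strand} are the links of the clusters that contain its gaps. A
\emph{conflict} is a pair of an edge $e$ and a link $\ell$ that intersect,
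where
\begin{enumerate}
\item[(a)] $e$ belongs to a chosen guard or border, and $\ell$ is a link of a
  different chosen guard or border; or
\item[(b)] $e$ belongs to a chosen guard, and $\ell$ is the link of the $c$-th
  cluster of a triple block; or
\item[(c)] $e$ belongs to the $k$-th thread of an element, and $\ell$ is a link
  of a chosen border.
\end{enumerate}

We first show that every choice has a conflict. Suppose not. Each chosen guard
or border, together with its links, contains a simple arc from $s$ to $t$ that
starts along its spoke. By planarity and~(a), these six arcs are internally
disjoint. The vertex $s$ and the left pole form a subdivided wheel, so the
cyclic order of the spokes at $s$ is their order along the pole, up to
reversal. Hence border arcs and guard arcs alternate around $s$. The border
arcs cut the sphere into three regions. The region between the borders of
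colors $i$ and $i+1$, which we call \emph{region $i$}, contains the guard arc
of color $i$ and the spoke of the $k$-th thread of $u_i$.

The $k$-th thread of an element $u$ is connected. By planarity and~(c), it
avoids the border arcs, except possibly at $s$. So it lies in a single region,
whose number we call $\chi(u)$. In particular, $\chi(u_i)=i$.

The guard arcs cut the sphere into three faces, each of which meets only two
regions. For a triple $y$, the link of the $c$-th cluster of its block avoids
the guard arcs by~(b), so it lies in one face. It contains a vertex of the
$k$-th thread of each $u\in y$. Hence $y$ has at most two colors. Thus $\chi$
is valid, a contradiction.

Now fix an intersecting pair $(e,\ell)$. In each of (a)--(c), the conditions on
$e$ and on $\ell$ concern independent choices. In the closed variant borders
have no links, so the pair is a conflict with probability at most
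\[
\max\Bigl\{\frac1{TR},\frac1{MR},\frac1{TN}\Bigr\}=\frac1{g^3}.
\]
In the open variant the probability is at most
\[
\max\Bigl\{\frac1{TR},\frac1{MR},\frac1{TM},\frac1{M^2},
           \frac1{TN},\frac1{KM}\Bigr\}=\frac1{g^5}.
\]
The links are disjoint pieces of the $x$-axis that end at vertices, and no
segment of the drawing has a vertex in its interior. So each segment meets at
most two links. If there are $L$ segments, the expected number of conflicts is
therefore at most $2L/g^3$ or $2L/g^5$, respectively. It is also at least~1,
which proves the claim.
\hfill$\triangleleft$

\medskip
In an extension of $\Gamma_H$, no $G$-edge enters a pole. Adding straight
spokes to an extension with $b$ bends thus gives a drawing of $G^+$ with
$b+O(n)$ segments. Hence a yes-instance has an extension with $O(p^2T)$ bends,
while a no-instance requires $T^{3/2}/2-O(n)$ bends in the closed variant and
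$T^{5/4}/2-O(n)$ bends in the open variant. Since $T\le n=O(pT)$ and
$p\le T^{1/(2a)}$, the theorem follows for sufficiently large $a$.\qed
\end{proof}

Now subdivide each $G$-edge $e$ with $\beta(e)$ new $G$-vertices. The resulting
graph has $O(p^2T)$ vertices. By Claim~\ref{cl:yes}, a yes-instance extends
without bends. For a no-instance, the lower bound decreases by at most the
number of new vertices.

\begin{corollary}\label{cor:zero}
It is NP-hard to distinguish instances that have an extension without bends
from instances in which every extension has at least $n^{3/2-\eps}$ bends. For
a fixed embedding the same holds with $n^{5/4-\eps}$.
\end{corollary}

In particular, neither the average nor the maximum number of bends per edge can
be approximated within an additive error of $n^{1/2-\eps}$, or $n^{1/4-\eps}$
for a fixed embedding, unless $\mathrm P=\mathrm{NP}$.

Claim~\ref{cl:no} prescribes only the positions of the vertices. Applying both
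claims to $G^+$ in the closed variant gives the following result for the
setting of Pach and Wenger, where degrees are unrestricted.

\begin{corollary}\label{cor:pw}
Given an $n$-vertex planar graph and a location for each vertex, it is NP-hard
to distinguish whether some polyline drawing has at most $n^{1+\eps}$ bends or
all of them have at least $n^{3/2-\eps}$ bends. In particular, it is NP-hard to
approximate the number of segments within a factor of $n^{1/2-\eps}$.
\end{corollary}

If the clusters of each block are spread over a two-dimensional grid, weaving
through a block costs length instead of bends. This gives the following.

\begin{theorem}[$\star$]\label{thm:length}
Given an $n$-vertex planar graph and a location for each vertex, it is NP-hard
to approximate the infimum of the total edge length of a planar drawing within
a factor of $n^{1/4-\eps}$.
\end{theorem}

\section{Extension with a Prescribed Representation}
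\label{sec:shape}

In this section we consider the question from~\cite{ars} whether one can
efficiently test if a given \emph{orthogonal representation} of $G$, that is,
an embedding together with all angles and bends, is realized by an extension of
$\Gamma_H$. Our gadget is a face with two opposite reflex corners. Such
\emph{kitty corners} are known as the source of choice in orthogonal
compaction~\cite{bridgeman,pat-comp}.

\begin{theorem}\label{thm:shape}
It is NP-complete to decide whether a given orthogonal representation $O_G$ of
$G$ is realized by an extension of $\Gamma_H$. This holds even if $\Gamma_H$ is
a rectangle and $O_G$ has no bends.
\end{theorem}

\begin{proof}
The relative orders of the coordinates of all vertices and bends form a
certificate, so the problem is in NP. We reduce from monotone
3-SAT~\cite{dbk}, in which each clause has only positive or only negative
literals. Let $v_1,\dots,v_r$ be the variables and $C_1,\dots,C_q$ the clauses,
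with the positive clauses first. We may assume that each variable occurs both
positively and negatively.

We describe an arrangement of axis-parallel segments. Its endpoints and
crossings are the vertices of $G$. The boundary of $[0,r]\times[0,q+2]$ is $H$,
and the arrangement contains all integer grid lines inside this rectangle.
\emph{Column $i$} is the strip $i-1\le x\le i$, and \emph{row $j$} is the strip
$j\le y\le j+1$. Their common cell is \emph{special} if $v_i$ occurs in $C_j$.
Each special cell contains two vertices $a$ and $b$. From $a$, one segment goes
left and one goes down. From $b$, one segment goes right and one goes up.

If row $j$ has $f$ special cells, it contains horizontal segments
$Z_0,\dots,Z_f$. In the $k$-th special cell from the left, $Z_{k-1}$ ends at
$a$ and $Z_k$ starts at $b$. The segment $Z_0$ starts on the left side of $H$,
and $Z_f$ ends on the right side.

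In column $i$, number the cells of the positive occurrences $1,\dots,d$ from
bottom to top. In cell $k$, a vertical segment $A_k$ ends at $a$ and a vertical
segment $B_k$ starts at $b$. The segment $A_1$ starts on the bottom side of
$H$. For $k<d$, the segment $A_{k+1}$ starts on the bottom side of cell $k$,
and $B_k$ ends on the top side of cell $k+1$. For the $d'$ negative occurrences
we use the same pattern rotated by $180^\circ$, with segments $A'_k$ and
$B'_k$. Thus $A'_k$ comes from above and ends at a vertex $b$, and $B'_k$ goes
down from a vertex $a$. Finally, $B_d$ and $B'_{d'}$ are one and the same
segment $B$.

We identify each segment with its constant coordinate, and consider the
following conditions.
\begin{enumerate}
\item[(A)] Each segment lies strictly inside its row or column. For $k<d$ we
  have $A_k<A_{k+1}$, $B_k<B_{k+1}$, and $B_k<A_{k+1}$. For $k<d'$ the primed
  segments satisfy the reverse inequalities.
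\item[(B)] In each special cell, $x(a)<x(b)$ or $y(a)<y(b)$.
\end{enumerate}
By~(A), in positive cell $k$ both $a$ and $b$ lie right of $B_{k-1}$ and left
of $A_{k+1}$, where these exist; the negative cells are symmetric. Thus~(A)
fixes the order of all endpoints and crossings along every segment, provided
that the L-shapes at $a$ and $b$ are disjoint in each special cell. They are
disjoint exactly if~(B) holds, since otherwise both contain $(x(b),y(a))$.

So all solutions of (A) and (B) are drawings of the same graph $G$ with the
same representation $O_G$. Solutions exist, because the inequalities in~(A) are
acyclic and we can let $Z_0,\dots,Z_f$ increase in every row. Conversely, every
drawing that realizes $O_G$ with the grid lines in place satisfies (A) and (B).
Indeed, any two segments compared in~(A) meet a common grid line in the stated
order, and (B) follows from planarity.

We define $\Gamma_H$ by putting the ends of the grid lines at their integer
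positions and prescribing
\[
A_1=A'_1=i-\tfrac12\ \text{ in column } i,\qquad
Z_0=Z_f=j+\tfrac12\ \text{ in row } j.
\]

Suppose that an extension realizes $O_G$. Set $v_i$ to true if $B>i-\frac12$ in
column $i$, and to false otherwise. In each row, $Z_0=Z_f$ implies that
$y(a)<y(b)$ fails in some special cell, so $x(a)<x(b)$ holds there. If this is
positive cell $k$ of its column, then $A_1\le A_k<B_k\le B$, and the variable
is true. If it is negative cell $k$, then $B\le B'_k<A'_k\le A'_1$, and the
variable is false. Hence every clause is satisfied.

Conversely, take a satisfying assignment. In the column of a true variable,
choose coordinates with
\[
A'_{d'}<\dots<A'_1=A_1<B_1<A_2<\dots<A_d<B<B'_{d'-1}<\dots<B'_1 .
\]
This satisfies (A) and gives $x(a)<x(b)$ in all positive cells of the column.
For a false variable, make the symmetric choice. In each row, let the $k$-th
special cell be one with a true literal, and choose $Z_0<\dots<Z_{k-1}$ and
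$Z_k<\dots<Z_f=Z_0$. Then (B) holds in every special cell.\qed
\end{proof}

Attach a pendant edge to every unused port of every $G$-vertex in this
construction. In a bend-free extension with the resulting embedding, all angles
at the original $G$-vertices are right angles, and the edges at $H$ point into
the rectangle. So the extension realizes $O_G$. Conversely, short pendant edges
can be added to any drawing that realizes $O_G$. This shows that the error term
in Theorem~\ref{thm:approx} cannot be dropped unless $\mathrm P=\mathrm{NP}$.

\begin{corollary}
It is NP-complete to decide whether there is a bend-free extension with a given
embedding, even if $G$ is connected and $\Gamma_H$ is a rectangle.
\end{corollary}

\section{Conclusions}

We studied the approximability of bend-optimal orthogonal extension. For a
fixed embedding, a connected partial drawing can be extended with an additive
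error of $O(1)$ bends per missing edge, while for a disconnected one an error
polynomial in $n$ per edge is unavoidable unless $\mathrm P=\mathrm{NP}$. The
hardness carries over to the number of segments and to the length of drawings
with fixed vertex locations. We also showed that prescribing the orthogonal
representation does not make extension tractable.

Three questions remain. 1)~Our lower bounds do not match the $O(n)$ ratios
that follow from~\cite{ars,pw,chkl}. Can the number of segments be approximated
within $n^{1/2+o(1)}$? 2)~Our reduction needs two poles, which are either
predrawn cycles or vertices of high degree. Is there a subpolynomial
approximation when $G$ is a matching and only its vertices are predrawn?
3)~Does Theorem~\ref{thm:approx} remain true when the embedding may be chosen
freely?

\appendix
\section*{Appendix: Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:rainbow}}

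Membership in NP is clear. Kratochv\'il~\cite{kratochvil} proved that it is
NP-complete to decide whether a partial 3-coloring of a bipartite graph extends
to a proper 3-coloring. Let $X$ and $W$ be the two sides of such a graph. Add
vertices $u_1,u_2,u_3$ to $X$, where $u_i$ is precolored $i$, and merge every
other vertex of $X$ that is precolored $i$ into $u_i$. If $w\in W$ is
precolored $i$, remove its color and join it to the two vertices $u_j$ with
$j\ne i$. These changes preserve the answer.

A coloring of $X$ now extends to $W$ exactly if no vertex of $W$ sees all three
colors. So we let $Y$ consist of all three-element subsets of the neighborhoods
of the vertices in $W$. Non-special elements that lie in no triple can be
deleted. To put each $u_i$ into a triple, add two new elements that form a
triple with it.\qed

\subsection*{Proof of Theorem~\ref{thm:length}}

We use the graph $G^+$ of the closed variant with the parameters
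\[
T=R=g^4,\qquad M=g^3,\qquad N=g^2,\qquad K=1.
\]
Again $n=O(pT)$. The blocks are placed in consecutive unit squares of the strip
$0\le y\le1$, with poles of unit size at the two ends. Consider a block with
$Q\in\{N,T\}$ clusters, numbered $0,\dots,Q-1$. Relative to its square, cluster
$j$ occupies a horizontal segment of length $1/(2Q)$ that starts at
\[
\bigl(j/Q,\ (j\bmod\sqrt Q)/\sqrt Q\bigr).
\]
The left-to-right order of the vertices is as before. Two links of the block
have distance at least $1/(2\sqrt Q)$, and the vertical distances between
consecutive clusters sum to $O(\sqrt Q)$.

\paragraph{Yes-instances.}
We follow the proof of Claim~\ref{cl:yes} with new heights. Let $v$ be a vertex
of a cluster $C$, and let $\eta$ be its $y$-coordinate. An edge is \emph{near}
$C$ if its level lies in the interval spanned by the levels of the vertices of
$C$. Put $\tau=1/(4\Lambda n)$. The new height of an edge $e$ at $v$ is
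\[
\begin{cases}
\eta+\tau h(e,v) & \text{if $e$ is near $C$},\\
2+\tau h(e,v) & \text{if $e$ is not near $C$ and } h(e,v)>0,\\
-2+\tau h(e,v) & \text{if $e$ is not near $C$ and } h(e,v)<0.
\end{cases}
\]
These heights still increase with the level, and the edges incident to $v$ have
height $\eta$. So the same procedure gives a planar drawing. We draw the
detours around the left pole with tiny margins, so that each has length $O(p)$.

For each strand, the horizontal movement and the detours have total length
$O(p^2)$, and the terms $\tau h(e,v)$ contribute $O(1)$. It remains to bound
the other vertical movement in each block. Since $R=T$, a guard is near only
its own clusters, by~\eqref{eq:free} and the order of the guard blocks. It
therefore moves $O(1)$ per block. A border or thread is near either all
clusters of a block or none of them, and a border can be near only in triple
blocks. So a border moves $O(\sqrt N)$ and a thread $O(\sqrt T)$ per block.
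Poles and spokes have total length $O(T)$. As $M\sqrt N=T$, the drawing has
length
\[
O(p^2)\,(T+M+p)+O(p)\,\bigl(M\sqrt N+p\sqrt T\bigr)=O(p^2g^4).
\]

\paragraph{No-instances.}
Consider a planar drawing of total length $L$, and make the random choice from
the proof of Claim~\ref{cl:no}. The argument that every choice has a conflict
is purely topological and applies unchanged.

An edge of length $l$ meets at most $1+2l\sqrt Q$ links of a block with $Q$
clusters. If the edge belongs to a family of $F$ strands, it therefore causes
at most
\[
\frac{1+2l\sqrt Q}{FQ}
\]
conflicts with this block in expectation. The only combinations that can
conflict are $(F,Q)\in\{(T,T),(M,T),(T,N)\}$. Each satisfies $Q\ge g^2$ and
$F\sqrt Q\ge g^5$. A family has $O(pF)$ edges, and there are $O(p)$ blocks.
Hence
\[
1\le \mathbb E[\text{number of conflicts}]
  =O\Bigl(\frac{p^2}{g^2}+\frac{pL}{g^5}\Bigr),
\]
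and so $L=\Omega(g^5/p)$.

The ratio between the two cases is $\Omega(g/p^3)$. Since $n=O(pg^4)$ and
$g=p^a$, it exceeds $n^{1/4-\eps}$ for sufficiently large $a$.\qed

\end{document}
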